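\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cyc}{\mathcal C}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\newcommand{\remark}{\medskip\noindent{\bf Remark. }}

\begin{document}

\title{A Short Proof of the Upper Bound\\ for Quadratic Siegel Disks.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be irrational, with approximants $p_n/q_n$, and let $r(\alpha)$ be the conformal radius of the Siegel disk of $z\mapsto e^{2i\pi\alpha}z+z^2$. Buff and Ch\'eritat proved that
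\[
\log r(\alpha)+\sum_{n\geq0}\frac{\log q_{n+1}}{q_n}<16
\]
when the series converges. They obtained this from a stronger theorem, in which the $N$-th partial sum is accounted for by the periodic points of period at most $q_N$. We give a short proof of the stronger theorem, with the same constant. The idea is to measure each cycle born from a parabolic point by a Vandermonde determinant. The classical inequalities of Landau, Hadamard and Harnack then replace the relative Schwarz lemma and all the quasiconformal tools.
\end{abstract}

\section{Introduction.}

For $\theta\in\C$, set $P_\theta(z)=e^{2i\pi\theta}z+z^2$. Given an irrational number $\alpha$, we write $p_n/q_n$ for its continued fraction approximants (see appendix~\ref{app}) and
\[
B(\alpha)=\sum_{n\geq0}\frac{\log q_{n+1}}{q_n}
\]
for its Bruno sum. Fractions are always reduced, with positive denominator.

Siegel \cite{si} showed that $P_\alpha$ is linearizable at $0$ when $\alpha$ is Diophantine, and Bruno \cite{br} that $B(\alpha)<\infty$ is enough. Yoccoz \cite{y} proved that this last condition is also necessary. Ch\'eritat \cite{c} found another proof of necessity, by following the cycles which come out of $0$ when a rational value of $\theta$ is perturbed. The quantitative form of these results uses the following notion.

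\begin{definition}
For a hyperbolic domain $U\subset\C$ with $0\in U$, the conformal radius is $\rad(U)=|\varphi'(0)|$, where $\varphi:(\D,0)\to(U,0)$ is a universal covering.
\end{definition}

By Schwarz's lemma, $\rad(U)$ increases with $U$. Let $r(\alpha)$ be the conformal radius of the Siegel disk of $P_\alpha$, or $0$ if there is no such disk. Yoccoz bounded $B(\alpha)+\log r(\alpha)$ from below, and conjectured that it is also bounded from above. Buff and Ch\'eritat settled the question with the following theorem, of which we give a new proof.

\begin{theorem}[Buff--Ch\'eritat \cite{bc1}]\label{main}
Let $\alpha\in\R\setminus\Q$ and $N\geq0$. Remove from $\C$ the external ray of argument $0$ of $P_\alpha$ and all the nonzero periodic points of period at most $q_N$, and call $V_N$ the remaining domain. Then
\[
\log\rad(V_N)+\sum_{n=0}^N\frac{\log q_{n+1}}{q_n}\leq 12+\log36<16.
\]
\end{theorem}

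A Siegel disk meets no external ray, and its center is its only periodic point. It therefore lies in every $V_N$, and we may let $N$ tend to infinity.

\begin{corollary}\label{cor}
The polynomial $P_\alpha$ is not linearizable when $B(\alpha)=\infty$. In all other cases, $B(\alpha)+\log r(\alpha)<16$.
\end{corollary}

Corollary~\ref{cor} is known in several other ways, without the explicit constant. In \cite{bc2}, Buff and Ch\'eritat transfer it to $P_\alpha$ from the germs with small Siegel disks that Yoccoz constructs by renormalization. That argument takes the construction as its input, and does not deal with the domains $V_N$. The corollary also follows from the recent theory of pseudo-Siegel bounds \cite{l,dlz}. Geyer \cite{g} and Okuyama \cite{o} have proved that Bruno's condition is necessary for all rational maps, by means of Green functions. Their main estimates recover the terms of $B(\alpha)$ up to a multiplicative constant, whereas the point here is the coefficient $1$.

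The closest work is \cite{bc1}. We keep its dynamical input, which comes from \cite{c}: propositions~\ref{key} and~\ref{chi} below, reproved in section~\ref{s3}. We also keep its plan of passing from one very good approximant to the next through nested disks of parameters. What changes is the comparison between successive cycles, which is the main part of the proof. In \cite{bc1}, the cycles are removed from the plane one after the other. The loss of conformal radius is estimated by a relative Schwarz lemma, proved with ultrahyperbolic metrics. As the punctured domains depend on the parameter, their universal coverings must also be made to vary holomorphically, by S{\l}odkowski's theorem and the straightening of Beltrami forms.

Here we compare only two cycles at a time, through finitely many Taylor coefficients. The motion of the older cycle is of too high an order to affect these coefficients, so it does not have to be controlled at all.

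\section{Sketch of the proof.}

We state the intermediate results and deduce theorem~\ref{main} from them. For a rational number $p/q$, let $\Omega_{p/q}\subset\C$ be the open disk of center $p/q$ and radius $1/q^3$, and let $\Omega^*_{p/q}=\Omega_{p/q}\setminus\{p/q\}$.

\step{1} When $\theta$ leaves $p/q$, a cycle of period $q$ comes out of the origin. It can be followed in the whole of $\Omega_{p/q}$. This is the content of the next two statements, which are proved in section~\ref{s3}.

\begin{proposition}\label{key}
If $q\geq2$ and $\theta\in\Omega^*_{p/q}$, all the fixed points of $P_\theta^{\circ q}$ are simple.
\end{proposition}

\begin{proposition}\label{chi}
Assume $q\geq2$, and set $\zeta=e^{2i\pi p/q}$ and $\theta(x)=p/q+x^q/q^3$. There is a holomorphic function $\chi=\chi_{p/q}$ on $\D$, with $|\chi|<4$, whose only zero is a simple zero at $0$, and such that for $x\neq0$ the set
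\[
\cyc_{p/q}(\theta(x))=\big\{\chi(\zeta x),\chi(\zeta^2x),\ldots,\chi(\zeta^qx)\big\}
\]
is a cycle of $P_{\theta(x)}$ of exact period $q$.
\end{proposition}

For $q\geq2$ we set
\[
\ell(p/q)=\log\frac4{|\chi_{p/q}'(0)|},
\]
which is nonnegative by Schwarz's lemma. For $q=1$ and $\theta\in\Omega^*_{p/q}$, we let $\cyc_{p/q}(\theta)=\{1-e^{2i\pi\theta}\}$ consist of the nonzero fixed point of $P_\theta$.

\step{2} We measure a cycle as follows.

\begin{definition}
Let $Z=\{z_1,\ldots,z_q\}$ be a set of $q\geq1$ nonzero complex numbers. The size $\sigma(Z)$ is the inverse of the geometric mean of the mutual distances between the $q+1$ points $0,1/z_1,\ldots,1/z_q$. In other words,
\[
\sigma(Z)^{-q(q+1)/2}=\prod_j\frac1{|z_j|}\prod_{i<j}\Big|\frac1{z_i}-\frac1{z_j}\Big|
=\Big|\det\big(z_j^{-k}\big)_{1\leq j,k\leq q}\Big|.
\]
\end{definition}

Thus $\sigma(\{z\})=|z|$, and in general $1/\sigma(Z)$ is Fekete's $(q+1)$-diameter of the inverted set. A function which avoids $Z$ has a derivative controlled by $\sigma(Z)$. We need two versions of this principle, both proved in section~\ref{s4}. The first will be used once, at the end, and so a fixed constant is enough.

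\begin{proposition}\label{radius}
If $Z$ has at least two points, then $\rad(\C\setminus Z)\leq9\,\sigma(Z)$.
\end{proposition}

The second will be used at each stage of an induction. Its constant
\[
\gamma_q=\big(12(q+1)^2\big)^{2/(q+1)}
\]
tends to $1$, and the avoided points are allowed to move.

\begin{proposition}\label{moving}
Let $F:\D\to\C$ be holomorphic, and vanish at $0$ and nowhere else. Let $z_1,\ldots,z_q:\D\to\C^*$ be holomorphic, with distinct values at $0$. Assume that for each $j$, the function $F-z_j$ has no zero and $z_j(x)=z_j(0)+O(x^q)$. Then
\[
|F'(0)|\leq\gamma_q\,\sigma\big(\{z_1(0),\ldots,z_q(0)\}\big).
\]
\end{proposition}

\step{3} In the other direction, $\chi'_{p/q}(0)$ controls the size of the cycle $\cyc_{p/q}(\theta)$. This comes from Harnack's inequality (section~\ref{s5}).

\begin{proposition}\label{size}
Assume $q\geq2$, and let $\rho=q^3|\theta-p/q|$. If $0<\rho\leq1/7$, then
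\[
\log\frac4{\sigma(\cyc_{p/q}(\theta))}\geq(1-7\rho)\,\ell(p/q)+\frac1q\log\frac1\rho+\frac{\log q}{q+1}.
\]
\end{proposition}

\step{4} We now fix the irrational number $\alpha$, and write $\Omega_n$, $\chi_n$, $\cyc_n$, $\ell_n$ for the objects attached to $p_n/q_n$.

\begin{definition}
An index $n\geq0$ is good if $q_{n+1}>(eq_n)^5$, where $e=\exp 1$. We set
\[
S_n=\sum_{k<n,\ k\text{ good}}\frac1{q_k}\log\frac{q_{k+1}}{(eq_k)^5}.
\]
\end{definition}

These sums differ from the partial Bruno sums by a bounded amount, as we check in appendix~\ref{app}.

\begin{proposition}\label{arith}
For all $N\geq0$, we have $\displaystyle\sum_{n=0}^N\frac{\log q_{n+1}}{q_n}\leq S_{N+1}+12$.
\end{proposition}

Using propositions~\ref{moving} and~\ref{size} alternately, we obtain in section~\ref{s6} the main estimate.

\begin{proposition}\label{induction}
If $n$ is good, $\theta$ is real and $0<|\theta-p_n/q_n|\leq1/(q_nq_{n+1})$, then
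\[
\gamma_{q_n}\,\sigma(\cyc_n(\theta))\leq4e^{-S_{n+1}}.
\]
\end{proposition}

\step{5} By proposition~\ref{arith}, theorem~\ref{main} reduces to the inequality
\begin{equation}\label{goal}
\rad(V_N)\leq36\,e^{-S_{N+1}}.
\end{equation}
The Julia set of $P_\alpha$ is connected, and the ray of argument $0$ lands at a repelling or parabolic fixed point \cite[\S18]{m1}. This point can only be $1-e^{2i\pi\alpha}$. The complement of the closed ray is simply connected, so Koebe's theorem gives
\begin{equation}\label{koebe}
\rad(V_N)\leq4\,|1-e^{2i\pi\alpha}|\leq8.
\end{equation}
If no index $n\leq N$ is good, then $S_{N+1}=0$ and \eqref{goal} follows. Otherwise, let $n\leq N$ be the last good index, so that $S_{N+1}=S_{n+1}$. The domain $V_N$ avoids $\cyc_n(\alpha)$. Hence
\[
\rad(V_N)\leq9\,\sigma(\cyc_n(\alpha)),
\]
by proposition~\ref{radius} if $q_n\geq2$, and by \eqref{koebe} if $q_n=1$. Since $\gamma_{q_n}\geq1$, proposition~\ref{induction} with $\theta=\alpha$ gives \eqref{goal}. This proves theorem~\ref{main}.

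\section{Parabolic explosion.}\label{s3}

This section follows \cite{c,bc1}, except that a count of external arguments replaces the Lefschetz formula. We use three standard facts about $P=P_\theta$.

\begin{itemize}
\item[(a)] (\cite[\S\S10, 11, 18]{m1}.) Suppose that $P^{\circ q}$ has a multiple fixed point. The immediate basin of its cycle contains the critical value, the Julia set is connected, and every other cycle is repelling. Each point of the parabolic cycle is the landing point of an external ray fixed by $P^{\circ q}$.

\item[(b)] (\cite[\S18]{m1}, \cite[\S2]{m2}.) Suppose that the Julia set is connected and that $0$ is repelling. The rays landing at $0$ form a single cycle, of some period $s\geq1$. If $s\geq2$, they cut the plane into open sectors $W_1,\ldots,W_s$, with $P(W_k)=W_{k+1}$ for $k<s$. The sector $W_1$ contains the critical value, and the arguments of the rays inside it fill an open arc of length $1/(2^s-1)$.

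\item[(c)] (Pommerenke--Levin--Yoccoz inequality \cite{hu}.) In the situation of (b), the parameter $\theta$ lies in a closed disk of radius $(\log2)/(2\pi s)$ which is tangent to $\R$ at a rational number of denominator $s$.
\end{itemize}

\begin{proof}[Proof of proposition~\ref{key}]
Suppose that $\theta\in\Omega^*_{p/q}$ and that $P^{\circ q}$ has a multiple fixed point. This point is not $0$, because $e^{2i\pi q\theta}\neq1$. By (a), we are in the situation of (b).

We claim that $s<q$. This is clear for $s=1$, so let $s\geq2$. The Fatou component of the critical value lies in $W_1$, and has a point $z$ of the parabolic cycle on its boundary. As $z$ is neither $0$ nor on a ray, $z\in W_1$. Its first $s-1$ images lie in the other sectors, so $s\leq q$. Some ray landing at $z$ is fixed by $P^{\circ q}$, so its argument is a multiple of $1/(2^q-1)$. If $s$ were equal to $q$, the rays bounding $W_1$ would have consecutive multiples of $1/(2^q-1)$ as arguments, with no room for a third one between them. The claim follows.

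The point of tangency in (c) is therefore at distance at least $1/(qs)$ from $p/q$. With $c=(\log2)/(2\pi)$, we get
\[
\Big|\theta-\frac pq\Big|\geq\frac1s\Big(\sqrt{q^{-2}+c^2}-c\Big)\geq\frac1{sq^2}>\frac1{q^3},
\]
where the middle inequality amounts to $2c+q^{-2}\leq1$. This contradicts $\theta\in\Omega_{p/q}$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{chi}]
Let $E(\theta,z)=(P_\theta^{\circ q}(z)-z)/z$, a monic polynomial in $z$. The only zero of $E(\theta,0)=e^{2i\pi q\theta}-1$ in $\Omega_{p/q}$ is a simple zero at $p/q$. The function $E(p/q,\cdot)$ vanishes at $0$ to order exactly $q$. Indeed, this order is the number of attracting petals, the petals form cycles of length $q$, and each of these cycles attracts a critical point of its own \cite[\S10]{m1}. By the implicit function theorem, near $(p/q,0)$ the equation $E=0$ can thus be written
\[
q^3(\theta-p/q)=\xi(z)^q,\qquad\text{with }\xi(0)=0\text{ and }\xi'(0)\neq0.
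\]
Define $\chi=\xi^{-1}$ near $0$. For small $x$, the roots of $E(\theta(x),\cdot)$ close to $0$ are the points $\chi(\zeta^jx)$.

By proposition~\ref{key}, the roots of $E(\theta(x),\cdot)$ form an unramified covering of $\D\setminus\{0\}$. A section of this covering over a small punctured disk extends to $\D\setminus\{0\}$. So $\chi$ extends to $\D$, and the $q$ sections $\chi(\zeta^jx)$, being distinct near $0$, are distinct at every $x\neq0$. They do not vanish there, since $E(\theta(x),0)\neq0$. Near $x=0$, the function $P_{\theta(x)}(\chi(x))$ is one of these sections, and its derivative at $0$ shows that it is $\chi(\zeta x)$. This identity persists on $\D$, so we have a cycle of exact period $q$. Finally, $|e^{2i\pi\theta(x)}|\leq e^{\pi/4}<3$, so no point with $|z|\geq4$ is periodic.
\end{proof}

\section{Omitted values.}\label{s4}

Our tool is Landau's theorem with the explicit constant of Hempel \cite{he} and Jenkins \cite{j}: if $G:\D\to\C\setminus\{0,1\}$ is holomorphic, then for all $x\in\D$,
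\begin{equation}\label{landau}
(1-|x|^2)\,\Big|\frac{G'(x)}{G(x)}\Big|\leq2\Big(\big|\log|G(x)|\big|+\kappa\Big),\qquad\kappa=4.4.
\end{equation}
The best possible $\kappa$ is $\Gamma(1/4)^4/(4\pi^2)=4.37\ldots$.

\begin{proof}[Proof of proposition~\ref{radius}]
Write $\sigma=\sigma(Z)$. Taking the geometric mean over all triples among $0,1/z_1,\ldots,1/z_q$, we find one, $\{a,b,c\}$, whose three mutual distances have a product at least $\sigma^{-3}$. Label it so that $|a-b|\geq|c-a|\geq|c-b|$, and let $t=|c-b|/|c-a|\leq1$. Then $\sigma^{-3}\leq t|a-b|^3$.

Let $\varphi:(\D,0)\to(\C\setminus Z,0)$ be a universal covering. As $1/\varphi$ omits $a$, $b$ and $c$, the cross-ratio
\[
G=\frac{c-b}{c-a}\cdot\frac{1-a\varphi}{1-b\varphi}
\]
omits $0$, $1$ and $\infty$. We have $|G(0)|=t$ and $G'(0)/G(0)=(b-a)\varphi'(0)$. By \eqref{landau},
\[
|\varphi'(0)|\leq\frac{2(\kappa+\log(1/t))}{|a-b|}\leq2t^{1/3}\big(\kappa+\log(1/t)\big)\,\sigma\leq2\kappa\sigma.
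\]
The last step uses $\kappa\geq3$ and $1+\frac13\log(1/t)\leq t^{-1/3}$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{moving}]
For each $j$, let $g_j=\log(1-F/z_j)$, with $g_j(0)=0$. We first bound $g_j'$, and then compute a determinant made of its Taylor coefficients.

The function $G=-e^{g_j/2}$ omits $0$. It also omits $1$: if $G(x)=1$, then $F(x)=0$, so $x=0$, whereas $G(0)=-1$. By \eqref{landau},
\[
(1-|x|^2)\,|g_j'|\leq2\big(|g_j|+2\kappa\big).
\]
Integration along a radius gives $|g_j|+2\kappa\leq2\kappa(1+|x|)/(1-|x|)$, and hence
\begin{equation}\label{growth}
|g_j'(x)|\leq\frac{4\kappa}{(1-|x|)^2}.
\end{equation}

Since $F(0)=0$, the hypothesis on $z_j$ gives $F/z_j=F/z_j(0)+O(x^{q+1})$. Therefore
\[
-g_j'=\sum_{k=1}^qz_j(0)^{-k}\,F^{k-1}F'+O(x^q).
\]
Let $M$ be the $q\times q$ matrix whose $j$-th row consists of the coefficients of $1,x,\ldots,x^{q-1}$ in $-g_j'$. Then $M=\big(z_j(0)^{-k}\big)\,T$, where the $k$-th row of $T$ consists of the corresponding coefficients of $F^{k-1}F'$. The matrix $T$ is triangular, with diagonal entries $F'(0)^k$. Writing $\sigma$ for the size of $\{z_1(0),\ldots,z_q(0)\}$, we obtain
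\[
|\det M|=\big(|F'(0)|/\sigma\big)^{q(q+1)/2}.
\]

Now take $r=(q-1)/(q+1)$ and multiply the columns of $M$ by $1,r,\ldots,r^{q-1}$ (with $0^0=1$ when $q=1$). By \eqref{growth} and Parseval's formula on the circle $|x|=r$, each row then has Euclidean norm at most $4\kappa/(1-r)^2=\kappa(q+1)^2$. Hadamard's inequality gives
\[
r^{q(q-1)/2}\,|\det M|\leq\big(\kappa(q+1)^2\big)^q.
\]
As $r^{-(q-1)/2}\leq e$ and $e\kappa<12$, we conclude that $\big(|F'(0)|/\sigma\big)^{(q+1)/2}\leq12(q+1)^2$.
\end{proof}

\remark A factorization into a Vandermonde matrix and a triangular one, followed by Hadamard's inequality, is the classical way of estimating $n$-diameters with Faber polynomials. For fixed targets at the roots of unity, sharp theorems of Landau type are proved in \cite{kr}.

\section{An estimate for the size of a cycle.}\label{s5}

\begin{proof}[Proof of proposition~\ref{size}]
Write $\ell=\ell(p/q)$ and $z_j=\chi(\zeta^jx)$ for $1\leq j\leq q$. Consider
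\[
u=\frac1q\sum_j\log\frac{|z_j|}{4|x|}
\qquad\text{and}\qquad
v=\frac2{q(q-1)}\sum_{i<j}\log\frac{|z_i-z_j|}{4|x|\,|\zeta^i-\zeta^j|}.
\]
For $x\neq0$ the points $z_j$ are distinct and nonzero, and $\chi'(0)\neq0$. So $u$ and $v$ are harmonic in $x\in\D$, and both take the value $-\ell$ at $0$. They are invariant under $x\mapsto\zeta x$, hence they are harmonic functions of $x^q\in\D$.

Both functions are at most $-\log|x|$. For $u$, this holds because $|z_j|<4$. For $v$, apply Hadamard's inequality to the Vandermonde matrix of the points $z_j/4$:
\[
\prod_{i<j}\frac{|z_i-z_j|}4\leq q^{q/2}=\prod_{i<j}|\zeta^i-\zeta^j|.
\]
By the maximum principle, $u\leq0$ and $v\leq0$. At a point where $|x^q|=\rho$, Harnack's inequality shows that $u$ and $v$ differ from $-\ell$ by at most $2\rho\ell/(1-\rho)$.

Choose $x$ with $\theta(x)=\theta$, so that $|x^q|=\rho$. The definition of the size $\sigma$ of $\cyc_{p/q}(\theta)$ reads
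\[
\frac{q(q+1)}2\log\sigma=q\sum_j\log|z_j|-\sum_{i<j}\log|z_i-z_j|,
\]
that is,
\[
\log\frac4\sigma=\frac1q\log\frac1\rho+\frac{\log q}{q+1}+\frac{(q-1)v-2qu}{q+1}.
\]
The last fraction is at least $\ell-6\rho\ell/(1-\rho)\geq(1-7\rho)\ell$.
\end{proof}

\remark The inequality $v\leq0$ is a form of the Schwarz lemma for $n$-diameters, see \cite{bm}.

\section{Good approximants.}\label{s6}

\begin{proof}[Proof of proposition~\ref{induction}]
We argue by induction on the good index $n$, and write $q=q_n$.

If $q=1$, no earlier index is good, so $S_{n+1}=\log q_{n+1}-5$. We have $\gamma_1=48$ and $\sigma(\cyc_n(\theta))=|1-e^{2i\pi\theta}|\leq2\pi/q_{n+1}$. The result follows from $96\pi<4e^5$.

From now on, $q\geq2$. We first show that
\begin{equation}\label{ell}
\ell_n\geq S_n.
\end{equation}
If no earlier index is good, then $S_n=0\leq\ell_n$. Otherwise let $m<n$ be the last good index before $n$, so that $S_n=S_{m+1}$ and $q_m<q$. We have
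\[
\frac1{q^3}<\frac1{q_mq}\leq\Big|\frac{p_n}{q_n}-\frac{p_m}{q_m}\Big|\leq\frac1{q_mq_{m+1}}<\frac1{2q_m^3},
\]
so the disk $\Omega_n$ is contained in $\Omega_m^*$. On this disk, the $q_m$ points of the cycle $\cyc_m$ are holomorphic functions of the parameter. Evaluating them at $p_n/q_n+x^q/q^3$, we get functions $z_j:\D\to\C^*$ with $z_j(x)=z_j(0)+O(x^q)$. Moreover $\chi_n(x)\neq z_j(x)$ for all $x\in\D$. Indeed, for $x\neq0$ these two points have different periods under the same polynomial, and $\chi_n(0)=0$. Proposition~\ref{moving}, applied to $F=\chi_n$ and these $q_m$ targets, and then the induction hypothesis at the parameter $p_n/q_n$, give
\[
|\chi_n'(0)|\leq\gamma_{q_m}\,\sigma\big(\cyc_m(p_n/q_n)\big)\leq4e^{-S_{m+1}}.
\]
This is \eqref{ell}.

We now apply proposition~\ref{size}, with $\rho=q^3|\theta-p_n/q_n|\leq q^2/q_{n+1}<e^{-5}q^{-3}$. The term of index $k$ in $S_n$ is at most $\log(q_{k+1}/q_k)$, so $S_n\leq\log q$. Together with \eqref{ell}, this gives
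\[
(1-7\rho)\ell_n\geq S_n-7\rho\log q\geq S_n-\frac{0.01}q.
\]
On the other hand,
\[
\frac1q\log\frac1\rho\geq\frac1q\log\frac{q_{n+1}}{q^2}=S_{n+1}-S_n+\frac{5+3\log q}q.
\]
Since $4.99>\log144>4$, we obtain
\[
\log\frac4{\sigma(\cyc_n(\theta))}-S_{n+1}\geq\frac{\log(144q^3)}q+\frac{\log q}{q+1}
\geq\frac{\log(144q^4)+4/q}{q+1}\geq\log\gamma_q,
\]
where the last step uses $\log q+1/q\geq\log(q+1)$.
\end{proof}

\appendix

\section{Arithmetic conventions.}\label{app}

If $\alpha=[a_0,a_1,a_2,\ldots]$, its approximants are $p_n/q_n=[a_0,\ldots,a_n]$. Thus $q_0=1$, $q_1=a_1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$. Those denominators which exceed $1$ are, in order, at least the Fibonacci numbers $2,3,5,8,\ldots$. We have used that $\alpha$ and all the approximants of index greater than $n$ differ from $p_n/q_n$, by at most $1/(q_nq_{n+1})$.

\begin{proof}[Proof of proposition~\ref{arith}]
Let $Q_n=\min\big(q_{n+1},(eq_n)^5\big)$. Then
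\[
\sum_{n=0}^N\frac{\log q_{n+1}}{q_n}-S_{N+1}=\sum_{n=0}^N\frac{\log Q_n}{q_n}
=\sum_{n=0}^N\frac{\log q_n}{q_n}+\sum_{n=0}^N\frac1{q_n}\int_{q_n}^{Q_n}\frac{dt}t.
\]
The intervals $[q_n,Q_n]$ do not overlap, and on the $n$-th one we have $1/q_n\leq\min(1,et^{-1/5})$. So the last sum is at most
\[
\int_1^\infty\min\big(1,et^{-1/5}\big)\,\frac{dt}t=10.
\]
The function $(\log t)/t$ is at most $1/e$, and decreases for $t\geq3$. Hence
\[
\sum_{n\geq0}\frac{\log q_n}{q_n}\leq\frac1e+\frac{\log3}3+\frac{\log5}5+\frac{\log8}8+\cdots<2.
\]
Indeed, the terms up to $(\log233)/233$ add up to less than $1.944$. Each later term is less than $0.7$ times the previous one, so the rest is less than $0.055$.
\end{proof}

\begin{thebibliography}{BMM}

\bibitem[Br]{br} A.~D. Bruno, \emph{Analytic form of differential equations}, Trans. Moscow Math. Soc. 25 (1971), 131--288.

\bibitem[BC1]{bc1} X. Buff and A. Ch\'eritat, \emph{On the size of quadratic Siegel disks: Part I}, arXiv:math/0305080. Published as \emph{Upper bound for the size of quadratic Siegel disks}, Invent. Math. 156 (2004), 1--24.

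\bibitem[BC2]{bc2} X. Buff and A. Ch\'eritat, \emph{A new proof of a conjecture of Yoccoz}, Ann. Inst. Fourier 61 (2011), 319--350.

\bibitem[BMM]{bm} R.~B. Burckel, D.~E. Marshall, D. Minda, P. Poggi-Corradini and T.~J. Ransford, \emph{Area, capacity and diameter versions of Schwarz's lemma}, arXiv:0801.3629.

\bibitem[C]{c} A. Ch\'eritat, \emph{Nouvelle preuve d'un th\'eor\`eme de Yoccoz}, C. R. Acad. Sci. Paris, Ser. I 338 (2004), 301--304. See also his thesis, Orsay, 2001.

\bibitem[DLZ]{dlz} D. Dudko, Y. Luo and R. Zhang, \emph{Multicritical pseudo-Siegel bounds and the optimality of the Brjuno condition for all neutral polynomials}, arXiv:2610.37468.

\bibitem[G]{g} L. Geyer, \emph{Brjuno optimality and small cycles for rational maps and meromorphic functions of finite type}, arXiv:2612.29380.

\bibitem[He]{he} J.~A. Hempel, \emph{The Poincar\'e metric on the twice punctured plane and the theorems of Landau and Schottky}, J. London Math. Soc. (2) 20 (1979), 435--445.

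\bibitem[Hu]{hu} J.~H. Hubbard, \emph{Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz}, in Topological Methods in Modern Mathematics, Publish or Perish, 1993, 467--511.

\bibitem[J]{j} J.~A. Jenkins, \emph{On explicit bounds in Landau's theorem II}, Canad. J. Math. 33 (1981), 559--562.

\bibitem[KR]{kr} D. Kraus and O. Roth, \emph{The theorems of Schottky and Landau for analytic functions omitting the $n$-th roots of unity}, arXiv:1405.0383.

\bibitem[L]{l} W.~R. Lim, \emph{Lebesgue measure of the postcritical set of neutral quadratic polynomials}, arXiv:2609.35563.

\bibitem[M1]{m1} J. Milnor, \emph{Dynamics in One Complex Variable}, third edition, Princeton University Press, 2006.

\bibitem[M2]{m2} J. Milnor, \emph{Periodic orbits, external rays and the Mandelbrot set: an expository account}, Ast\'erisque 261 (2000), 277--333.

\bibitem[O]{o} Y. Okuyama, \emph{The Brjuno terms for Siegel disks and Herman rings of rational functions}, arXiv:2612.43911.

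\bibitem[S]{si} C.~L. Siegel, \emph{Iteration of analytic functions}, Ann. of Math. 43 (1942), 607--612.

\bibitem[Y]{y} J.-C. Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques}, Ast\'erisque 231 (1995), 1--88.

\end{thebibliography}

\end{document}
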